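\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,a4wide}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{A single tensor detects formality of closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Bianchi--Massey tensor from quadratic relations in cohomology to
all exact elements of a Sullivan model, and prove that a closed oriented manifold
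is formal exactly when the extended tensor vanishes in the top degree. There is
no restriction on the dimension or fundamental group, and no normalisation of
cochains is needed. The tensor is exhausted by finite-dimensional pieces
$\cF_4,\cF_5,\ldots$, and $\cF_{k+1}$ vanishes exactly when the operations
$m_3,\ldots,m_k$ can be removed from the minimal $C_\infty$-model.
\end{abstract}

\maketitle

\section{Introduction}

Formality of a space is usually tested by a sequence of obstructions, each defined
only after the earlier ones have been trivialised. For closed manifolds the first
two can be written as tensors on the cohomology. They are the Bianchi--Massey
tensor $\cF$ of Crowley and Nordstr\"om \cite{CN} and the pentagonal Massey tensor
$\cP$ of Nagy and Nordstr\"om \cite{NN}. We show that the formula defining $\cF$,
applied on a larger domain, accounts for the whole sequence.

Coefficients are rational. Manifolds are connected and oriented, and DGAs are
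graded commutative and non-negatively graded, with $H^0=\Q$.

\subsection{A formality criterion}

Let $\cM$ be a Sullivan model of a space $X$. Suppose that exact elements
$e_i,e_i'\in\cM$ satisfy $\sum e_ie_i'=0$, and write $e_i=d\gamma_i$. Then
$\sum\gamma_ie_i'$ is closed, and its class is independent of the $\gamma_i$.

\begin{defn}\label{def:total}
The \emph{total Bianchi--Massey tensor} is the map of degree $-1$
\[
\cF_\infty:\ker\bigl(d\cM\otimes d\cM\to\cM\bigr)\longrightarrow H^*(X),\qquad
\sum e_i\otimes e_i'\longmapsto\Bigl[\sum\gamma_ie_i'\Bigr].
\]
\end{defn}

On a closed $m$-manifold, the component with values in $H^m\cong\Q$ is a sum of
linking numbers. We call it the \emph{top component}.

\begin{thm}\label{thm:formal}
For a closed $m$-manifold $M$ with Sullivan model $\cM$, the following are
equivalent.
\begin{enumerate}
\item $M$ is formal.
\item The top component of $\cF_\infty$ vanishes.
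\item The generator of $H^m(M)$ has no representative in the ideal of $\cM$
generated by the exact elements.
\end{enumerate}
\end{thm}

Thus $M$ is formal precisely when the linking form on $d\cM$ factors through the
multiplication of $\cM$. The criterion of Deligne, Griffiths, Morgan and Sullivan
\cite{DGMS} also concerns closed elements of an ideal, but that ideal depends on a
splitting of the generators which has to be found. The ideal in (3) is canonical.

\subsection{Relation to the higher operations}

The cohomology of $X$ carries a minimal $C_\infty$-structure $(m_2,m_3,\ldots)$,
unique up to isomorphism \cite{Kad}. We call $X$ \emph{formal through arity $k$} if
this structure can be chosen with $m_3=\cdots=m_k=0$. For $k=\infty$ this is
formality.

In \S\ref{ss:length} we filter a particular Sullivan model by word length, and
obtain restrictions $\cF_l$ of $\cF_\infty$ that involve at most $l$ cohomology
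classes at a time. For a closed manifold their domains are finite-dimensional.
The first is $\cF_4=\cF$, and $\cF_5$ accounts for $\cP$ (see \S\ref{ss:low}).
Each $\cF_l$ is defined whether or not the earlier ones vanish.

\begin{thm}\label{thm:arity}
Let $3\le k\le\infty$. A closed manifold is formal through arity $k$ if and only
if the top component of $\cF_{k+1}$ vanishes.
\end{thm}

The comparison of $\cF$ with $m_3$ is due to Crowley--Nordstr\"om \cite{CN} and
Fiorenza--L\^e \cite{FL}. Following a question of L\^e \cite{Le}, Yang and Liu
\cite{YL} proved that when $\cF=0$, the normalised tensor $\cP$ vanishes exactly when $m_4$ can
be removed. They proposed constructing higher tensors for the later obstructions,
and report having done so in the next order. Theorem \ref{thm:arity} does this in
all orders.

\subsection{Simply-connected manifolds}

For simply-connected manifolds the filtration is finite in the top degree.

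\begin{cor}\label{cor:range}
Let $n\ge2$. A closed $(n-1)$-connected manifold of dimension $m\ge3$ is formal if
and only if the top component of $\cF_l$ vanishes for
$l=\lfloor(m-3)/(n-1)\rfloor$.
\end{cor}

The domain of $\cF_l$ is zero for $l\le3$, which gives Miller's theorem \cite{Mi}
for $m\le4n-2$. The case $l=4$ is the criterion of \cite{CN} for $m\le5n-3$. The
case $l=5$ covers dimension $5n-2$, treated in \cite{NN}, and also the range up to
$6n-4$, for which further invariants were anticipated there.

Formality is also a linear condition on the fundamental class.

\begin{cor}\label{cor:linear}
Let $n\ge2$, and let $P$ be an $(n-1)$-connected space of finite type. There is a
linear subspace $L\subseteq H_m(P)$ with the following property. Suppose $M$ is a closed
$(n-1)$-connected $m$-manifold and $f:M\to P$ is an isomorphism on
$\pi_i\otimes\Q$ for $i\le m-2n$. Then $M$ is formal if and only if $f_*[M]\in L$.
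\end{cor}

\subsection{Method and scope}

The proofs combine Definition \ref{def:total} with two existing ideas. The first
is that formality amounts to lifting the grading of the cohomology. This is due to
Sullivan \cite{Su}, and its infinitesimal form to Kaledin \cite{Kal} and Lunts
\cite{Lu}. The second is the use of the dual of a model as a module over it, as in the proof by
Milivojevi\'c, Stelzig and Zoller \cite{MSZ} that formality descends along maps of
non-zero degree. Theorem \ref{thm:formal} can also be deduced from their theorem
(Remark \ref{rmk:msz}).

The results here decide formality only. They do not classify non-formal manifolds,
nor do they determine which values of the tensors occur for manifolds with special
holonomy.

\section{Definition of the tensors}

Sullivan algebras will always have generators of positive degree. They need not be
minimal or of finite type.

\subsection{The ideal of values}

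Let $\cA$ be a DGA with cohomology $H$ and Sullivan model $\cM$. The value in
Definition \ref{def:total} is well defined because the product of a closed element
and an exact one is exact. Expanding $d(\gamma_i\gamma_i')$, where
$d\gamma_i'=e_i'$, shows that $\cF_\infty$ is graded symmetric.

Let $I=\cM\cdot d\cM$. This is a differential ideal, and $\cM/I$ has zero
differential. Let $\cK(\cA)\subseteq H$ be the image of $\cF_\infty$.

\begin{lem}\label{lem:ideal}
The subspace $\cK(\cA)$ consists of the classes represented by closed elements of
$I$. It is independent of the model and natural in $\cA$.
\end{lem}

\begin{proof}
The representatives in Definition \ref{def:total} lie in $I$. Conversely, if
$c=\sum a_i\,db_i$ is closed, then $\sum da_i\otimes db_i$ lies in the domain of
$\cF_\infty$ and has value $[c]$. A morphism of DGAs lifts up to homotopy to any
Sullivan models, and the lift respects the ideals $I$. This proves naturality.
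Applied to the identity of $\cA$, it proves independence of the model.
\end{proof}

\subsection{The length filtration}\label{ss:length}

We use the following standard facts, for which see \cite{Kad} and
\cite[Chapters 10, 11 and \S13.1]{LV}. Write $H^+=H^{>0}$, and let
$C=\bigoplus_{j\ge1}C_j$ be the cofree conilpotent Lie coalgebra on $H^+[1]$.
Thus $C_j$ is spanned by words $[x_1|\cdots|x_j]$ of \emph{length} $j$, modulo
shuffles. A coderivation of $C$ is determined by its components $C_j\to C_1$, and
$j$ is called the arity of the component. Neither coderivations nor coalgebra maps
increase length.

A minimal $C_\infty$-structure on $H^+$ is a coderivation $b=b_2+b_3+\cdots$ of
degree $1$ with $b^2=0$, where $b_j$ corresponds to $m_j$. Homotopy transfer
provides such a structure, with a $C_\infty$-quasi-isomorphism to $\cM^+$. A
$C_\infty$-quasi-isomorphism whose source is minimal has a $C_\infty$ left inverse.

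Let $\cS=\Lambda V$ be the cobar construction of $(C,b)$. Here $V=\bigoplus V_j$
with $V_j=C_j[-1]$, so that a word has degree $1+\sum(|x_i|-1)$. The differential is
the sum of a quadratic part given by the cobracket, which preserves total length,
and a linear part given by $b$, which lowers it. In particular
$dV_j\subseteq\Lambda V_{<j}$, so $\cS$ is a Sullivan algebra.

Let $F_l\subseteq\cS$ be the span of the monomials of total length at most $l$, and
set $F_\infty=\cS$. Then $F_1=\Q\oplus V_1=H$. For $l\ge2$ the complex $F_l/F_{l-1}$
is acyclic, by Koszul duality of commutative and Lie algebras. Hence
\begin{equation}\label{eq:qi}
H=F_1\hookrightarrow F_l\hookrightarrow\cS
\quad\text{are quasi-isomorphisms for all }l\ge1 .
\end{equation}
The transfer morphism is adjoint to a DGA map $\cS\to\cM$, which is a
quasi-isomorphism by \eqref{eq:qi}. So $\cS$ is a Sullivan model of $\cA$.

\begin{defn}
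The tensor $\cF_l$ is the restriction of the total Bianchi--Massey tensor of $\cS$
to the part of its domain lying in $\sum_{i+j=l}dF_i\otimes dF_j$. Its image is
denoted by $\cK_l(\cA)$.
\end{defn}

The proof of Lemma \ref{lem:ideal} shows that $\cK_l(\cA)$ consists of the classes
of closed elements of
\[
I_l=\sum_{i+j=l,\ i,j\ge1}F_i\cdot dF_j .
\]
We set $I_\infty=\cS\cdot d\cS$ and $\cK_\infty=\cK$. A morphism of DGAs induces a
$C_\infty$-morphism of the minimal structures, and hence a filtered map of their
cobar constructions. Therefore $\cK_l(\cA)$ is natural, and independent of the
choice of $b$.

\subsection{The first two tensors}\label{ss:low}

Since $dF_1=0$, the domain of $\cF_l$ is zero for $l\le3$. The space $dF_2$ is
spanned by the differences between the product of two classes in $\cS$ and their
product in $H$. It is therefore a copy of the space $E$ of quadratic relations in
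$H$. Under this identification $\cF_4$ is the Bianchi--Massey tensor of \cite{CN}.

\begin{ex}
Suppose that $H^1=H^3=H^5=0$, as for the $8$-dimensional E-manifolds of \cite{NN}.
Let $(e_a)$ be a basis of the kernel of $\mathrm{Sym}^2H^2\to H^4$, and choose
$\gamma_a\in F_2$ with $d\gamma_a=e_a$. An element of the domain $\cD$ of the
degree $8$ pentagonal tensor has the form
\[
z=\tfrac12\sum_{a,b}x_{ab}\otimes e_a\wedge e_b ,
\]
where $x_{ab}=-x_{ba}\in H^2$ and $\sum_bx_{ab}e_b=0$ in $\mathrm{Sym}^3H^2$ for
each $a$.

The element $\tau_a=\sum_bx_{ab}\gamma_b\in F_3$ is closed of degree $5$, so it lies
in $dF_3$ by \eqref{eq:qi}. Also $\sum_ae_a\tau_a=0$. Hence
\[
\cF_5\Bigl(\sum_ae_a\otimes\tau_a\Bigr)
=\Bigl[\sum_{a,b}x_{ab}\gamma_a\gamma_b\Bigr]=2\cP(z).
\]
So $\cP$ measures the linking of quadratic relations with exact triple products.
\end{ex}

\section{Derivations}

For $1\le k\le\infty$ let $\cS_k=\Lambda V_{\le k}$. This Sullivan subalgebra of
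$\cS$ is the cobar construction of $C_{\le k}$, and it contains $F_k$. A derivation
is called \emph{closed} if its graded commutator with $d$ is zero.

\subsection{Lifting along quasi-isomorphisms}

\begin{lem}\label{lem:lift}
A quasi-isomorphism $U\to U'$ of differential graded $\cS_k$-modules induces a
quasi-isomorphism $\Der(\cS_k,U)\to\Der(\cS_k,U')$.
\end{lem}

\begin{proof}
The functor $\Der(\cS_k,-)$ commutes with mapping cones, so it suffices to show that
$\Der(\cS_k,U)$ is acyclic when $U$ is. Let $\zeta$ be a closed derivation of degree
$r$. We solve $d\sigma+(-1)^r\sigma d=\zeta$ by induction on the length of the
generators. If the equation holds on $\Lambda V_{<j}$ and $v$ belongs to a basis of
$V_j$, then $\zeta(v)-(-1)^r\sigma(dv)$ is closed. Take $\sigma(v)$ to be a primitive
of it.
\end{proof}

\subsection{The degree derivation}

The next statement is a form of the criterion of \cite{Kal,Lu}.

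\begin{prop}\label{prop:euler}
Let $3\le k\le\infty$. Suppose that $\theta:\cS_k\to\cS$ is a closed derivation of
degree $0$ with $[\theta(x)]=|x|\,x$ for all homogeneous $x\in V_1=H^+$. Then $\cA$
is formal through arity $k$.
\end{prop}

\begin{proof}
Let $i:C\to\mathrm{Bar}(\cS^+)$ be the unit of the bar--cobar adjunction. By
\eqref{eq:qi} it is a $C_\infty$-quasi-isomorphism, so it has a left inverse $p$.
The linear part of $p$ sends a cocycle to its class.

Work over $\Q[t]/(t^2)$. Then $a\mapsto a+t\theta(a)$ is a DGA map $\cS_k\to\cS$.
Its adjoint is a map of differential Lie coalgebras $C_{\le k}\to\mathrm{Bar}(\cS^+)$
that equals $i$ modulo $t$. Composing with $p$ gives a map of the form $1+t\xi$.
Thus $\xi=\xi_1+\xi_2+\cdots$ is a coderivation of $C_{\le k}$ of degree $0$ that
commutes with $b$. By hypothesis, $\xi_1$ is the operator $N$ that multiplies
$[x_1|\cdots|x_j]$ by $\sum|x_i|$.

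As maps $(H^+)^{\otimes j}\to H^+$, the components $\xi_j$ and $b_j$ have degrees
$1-j$ and $2-j$. Therefore
\[
[N,\xi_j]=(1-j)\xi_j,\qquad[N,b_j]=(2-j)b_j .
\]
Suppose that $j\ge2$ and that $\xi-N$ has no components of arity less than $j$. Put
$u=\xi_j/(1-j)$, regarded as a coderivation of $C$. Conjugating both $\xi$ and $b$ by
$e^u$ removes $\xi_j$. It leaves $b_2$ and the lower components of $\xi$ unchanged.

Do this for $j=2,\ldots,k$. For $k=\infty$ the process converges, because the $j$th
automorphism is the identity on $C_{<j}$. We obtain a structure $b'$, isomorphic to
$b$, with $[N,b']=0$ on $C_{\le k}$. Hence $b'_j=0$ for $3\le j\le k$.
\end{proof}

\subsection{K\"ahler differentials}

Let $\Omega=\cS\otimes\delta V$ be the module of K\"ahler differentials of $\cS$.
The universal derivation $\delta:\cS\to\Omega$ has degree $0$ and commutes with $d$.
Define
\[
\Omega_k=\cS\otimes\delta V_{\le k},\qquad
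\Omega_k'=\bigoplus_{1\le j\le k}F_{k+1-j}\otimes\delta V_j ,
\]
with $\Omega'_\infty=\Omega_\infty=\Omega$. Both are subcomplexes, since $d$ does not
increase total length and $d(\delta V_j)\subseteq\cS\otimes\delta V_{<j}$.

\begin{lem}\label{lem:omega}
The inclusion $\Omega_k'\to\Omega_k$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
We may assume that $k$ is finite. Filter both complexes by $j$. On the associated
graded complexes we get the inclusions
$F_{k+1-j}\otimes\delta V_j\to\cS\otimes\delta V_j$, with $d$ acting only on the
first factor. Since $k+1-j\ge1$, these are quasi-isomorphisms by \eqref{eq:qi}.
\end{proof}

This lemma is the reason that operations of arity $k$ correspond to tensors of
length $k+1$.

\section{The role of the tensors in formality}

\subsection{Vanishing of the tensors}

One implication of Theorem \ref{thm:arity} holds in every degree and needs no
duality.

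\begin{prop}\label{prop:necessary}
If $\cA$ is formal through arity $k$, then $\cK_{k+1}(\cA)=0$.
\end{prop}

\begin{proof}
Choose the minimal structure with $b_3=\cdots=b_k=0$. Then there is a DGA map
$\rho:\cS_k\to H$ that is the identity on $V_1$ and zero on the other generators. If
$k=\infty$, then $\rho$ is a quasi-isomorphism by \eqref{eq:qi}. It kills $I_\infty$,
which proves the claim. So let $k$ be finite.

Define the \emph{weight} of a monomial to be the sum of the degrees of all its
letters. The differential of $\cS_k$ preserves weight, since it involves only the
cobracket and $b_2$. Multiplication by the weight is therefore a closed derivation
$W$ of $\cS_k$. The subspace $I_{k+1}\subseteq\cS_k\cap F_{k+1}$ is graded by weight.
So it suffices to prove that a closed element
\[
c=\sum a_i\,da_i'\in I_{k+1},\qquad a_i,a_i'\in F_k,
\]
of a single weight $w>0$ is exact.

The coefficients in $\Omega'_k$ lie in $F_k$. Thus $\Omega'_k$ is a subcomplex of
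$\Omega(\cS_k)=\cS_k\otimes\delta V_{\le k}$, the K\"ahler differentials of $\cS_k$.
Base change along $\rho$ gives a chain map
\[
\bar\rho:\Omega(\cS_k)\longrightarrow H\otimes_{\cS_k}\Omega(\cS_k)
=H\otimes\delta V_{\le k}.
\]
Its restriction to $\Omega'_k$ is a quasi-isomorphism. Indeed, with the filtration
of Lemma \ref{lem:omega}, the associated graded maps come from
$\rho:F_{k+1-j}\to H$, and these are quasi-isomorphisms by \eqref{eq:qi}.

Now $\delta c$ is a closed element of $\Omega'_k$. Since $\rho$ kills exact elements,
\[
\bar\rho(\delta c)=\sum\rho(a_i)\,d\bar\rho(\delta a_i')
=d\sum(-1)^{|a_i|}\rho(a_i)\,\bar\rho(\delta a_i').
\]
It follows that $\delta c=d\omega$ for some $\omega\in\Omega'_k$. The closed
derivation $W$ corresponds to a chain map $\iota_W:\Omega(\cS_k)\to\cS_k$ with
$\iota_W\delta=W$. Hence $wc=\iota_W\delta c=d\,\iota_W\omega$, and $c$ is exact.
\end{proof}

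\subsection{The converse under Poincar\'e duality}

\begin{prop}\label{prop:sufficient}
Suppose that $H$ is a finite-dimensional Poincar\'e duality algebra of dimension
$m$, and let $3\le k\le\infty$. If $\cK_{k+1}(\cA)\cap H^m=0$, then $\cA$ is formal
through arity $k$.
\end{prop}

\begin{proof}
We construct the derivation required by Proposition \ref{prop:euler} in three steps.

\emph{Step 1: an orientation that kills $I_{k+1}$.}
By hypothesis, every closed element of degree $m$ in $d\cS+I_{k+1}$ is exact. So
there is a functional $\varepsilon:\cS^m\to\Q$ that vanishes on $d\cS+I_{k+1}$ and is
non-zero on $H^m\subseteq F_1$. Extend it by zero in the other degrees.

\emph{Step 2: a cocycle on the K\"ahler differentials.}
The map $a\mapsto|a|a$ is a derivation of $\cS$, although it is not closed. Composing
the associated module map $\Omega\to\cS$ with $\varepsilon$ gives a functional
\[
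\lambda:\Omega\to\Q,\qquad\lambda(a\,\delta a')=|a'|\,\varepsilon(aa').
\]
Let $j\le k$, $a\in F_{k+1-j}$ and $v\in V_j$. Then
\begin{align*}
\lambda\bigl(d(a\,\delta v)\bigr)
&=|v|\,\varepsilon(da\cdot v)+(-1)^{|a|}(|v|+1)\,\varepsilon(a\,dv)\\
&=|v|\,\varepsilon\bigl(d(av)\bigr)+(-1)^{|a|}\varepsilon(a\,dv)=0,
\end{align*}
because $a\,dv\in I_{k+1}$. So $\lambda$ vanishes on $d\Omega'_k$.

By Lemma \ref{lem:omega} we have $\Omega'_k\cap d\Omega_k=d\Omega'_k$. Hence there is
a functional $\tilde\lambda$ on $\Omega_k$, supported in degree $m$, that agrees with
$\lambda$ on $\Omega'_k$ and vanishes on $d\Omega_k$.

\emph{Step 3: duality.}
Let $D$ be the differential graded $\cS$-module with $D^p=\Hom(\cS^{m-p},\Q)$ and
\[
(\varphi a)(a')=\varphi(aa'),\qquad(d\varphi)(a)=-(-1)^{|\varphi|}\varphi(da).
\]
Then $\varepsilon\in D^0$ is closed. By Poincar\'e duality, the module map
$\pi:\cS\to D$, $a\mapsto\varepsilon a$, is a quasi-isomorphism. Define
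\[
\eta:\cS_k\to D,\qquad\eta(a)(a')=\tilde\lambda(\delta a\cdot a').
\]
This is a derivation of degree $0$ because $\delta$ is, and it is closed because
$\tilde\lambda\circ d=0$. By Lemma \ref{lem:lift} there are a closed derivation
$\theta:\cS_k\to\cS$ of degree $0$ and a derivation $\sigma:\cS_k\to D$ with
$\pi\theta-\eta=d\sigma+\sigma d$.

Take $x\in V_1$ and $y\in F_1$. Both are closed, and $\delta x\cdot y\in\Omega'_k$.
Applying the last identity to $x$ and evaluating on $y$ gives
\[
\varepsilon\bigl(\theta(x)y\bigr)=\tilde\lambda(\delta x\cdot y)=|x|\,\varepsilon(xy).
\]
Since $y\in H$ is arbitrary, Poincar\'e duality gives $[\theta(x)]=|x|\,x$. Now apply
Proposition \ref{prop:euler}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:formal} and \ref{thm:arity}]
Theorem \ref{thm:arity} follows from Propositions \ref{prop:necessary} and
\ref{prop:sufficient}, applied to the polynomial forms on the manifold. Its case
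$k=\infty$ is the equivalence of (1) and (2) in Theorem \ref{thm:formal} for the model
$\cS$. Lemma \ref{lem:ideal} transfers this to any Sullivan model, and shows that (2)
and (3) are equivalent.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Corollary \ref{cor:range}]
Every letter has degree at least $n$, so a monomial of length $i\ge1$ has degree at
least $i(n-1)+1$. An element in the domain of the top component of $\cF_\infty$ is a
sum of terms $da\otimes da'$, where $a$ and $a'$ are monomials of lengths $i,j\ge1$
and $|a|+|a'|=m-1$. Then $(i+j)(n-1)\le m-3$, so $i+j\le l$. Thus $\cF_\infty$ and
$\cF_l$ have the same top component.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:linear}]
Use the minimal Sullivan models of $M$ and $P$. The map $f$ induces an isomorphism
between their sub-DGAs generated in degrees at most $m-2n$. Non-zero exact elements
are decomposable, so they have degree at least $2n$. In a term $e\otimes e'$ of total
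degree $m+1$, both factors therefore have primitives of degree at most $m-2n$.

Consequently $f$ identifies the domains of the two total tensors in degree $m+1$, and
$\cK(M)\cap H^m(M)=f^*\bigl(\cK(P)\cap H^m(P)\bigr)$. By Theorem \ref{thm:formal} we can
take $L$ to be the annihilator of $\cK(P)\cap H^m(P)$.
\end{proof}

\begin{rmk}\label{rmk:msz}
Let $X\to M$ be a map from a connected space that is non-zero on $H^m$. By naturality
of $\cK_{k+1}$ and the two propositions above, if $X$ is formal through arity $k$ then
so is $M$. For $k=\infty$ this is the theorem of \cite{MSZ}. Conversely, condition (3)
of Theorem \ref{thm:formal} says that the map from $\cM$ to the formal DGA $\cM/I$ is
non-zero on $H^m$. The algebraic form of their theorem thus gives a second proof that
(3) implies (1).
\end{rmk}

\begin{rmk}
The same quotient shows that $\cF_\infty$ is universal among natural obstructions.
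Suppose that $J(\cA)\subseteq H^*(\cA)$ is natural in the homotopy category of DGAs
and is zero for formal $\cA$. Then $J(\cA)$ maps to zero in $\cM/I$, so
$J(\cA)\subseteq\cK(\cA)$ by Lemma \ref{lem:ideal}. Every value of such an obstruction
is therefore a value of the total Bianchi--Massey tensor.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{CN} D.~Crowley and J.~Nordstr\"om, \emph{The rational homotopy type of
$(n-1)$-connected manifolds of dimension up to $5n-3$}, J. Topol. \textbf{13} (2020).

\bibitem{DGMS} P.~Deligne, P.~Griffiths, J.~Morgan and D.~Sullivan, \emph{Real
homotopy theory of K\"ahler manifolds}, Invent. Math. \textbf{29} (1975).

\bibitem{FL} D.~Fiorenza and H.~V.~L\^e, \emph{Unital $C_\infty$-algebras and the real
homotopy type of $(r-1)$-connected compact manifolds of dimension $\le\ell(r-1)+2$},
Ann. Sc. Norm. Super. Pisa Cl. Sci., published online 2025.

\bibitem{Kad} T.~Kadeishvili, \emph{Cohomology $C_\infty$-algebra and rational homotopy
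type}, Banach Center Publ. \textbf{85} (2009).

\bibitem{Kal} D.~Kaledin, \emph{Some remarks on formality in families}, Mosc. Math. J.
\textbf{7} (2007).

\bibitem{Le} H.~V.~L\^e, \emph{Minimal unital cyclic $C_\infty$-algebras and the real and
rational homotopy type of closed manifolds}, arXiv:2603.01219.

\bibitem{LV} J.-L.~Loday and B.~Vallette, \emph{Algebraic operads}, Grundlehren Math.
Wiss. \textbf{346}, Springer, 2012.

\bibitem{Lu} V.~Lunts, \emph{Formality of DG algebras (after Kaledin)}, J. Algebra
\textbf{323} (2010).

\bibitem{MSZ} A.~Milivojevi\'c, J.~Stelzig and L.~Zoller, \emph{Formality is preserved
under domination}, arXiv preprint, 2023.

\bibitem{Mi} T.~J.~Miller, \emph{On the formality of $(k-1)$-connected compact manifolds
of dimension less than or equal to $4k-2$}, Illinois J. Math. \textbf{23} (1979).

\bibitem{NN} Cs.~Nagy and J.~Nordstr\"om, \emph{Rational homotopy and simply-connected
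8-manifolds}, arXiv:2105.13660.

\bibitem{Su} D.~Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math.
IH\'ES \textbf{47} (1977).

\bibitem{YL} C.~Yang and X.~Liu, \emph{The pentagonal tensor and the fourth obstruction
to formality}, arXiv:2611.34315.

\end{thebibliography}

\end{document}
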